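\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Pc}{\mathcal P_{\omega_1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hp}{\mathfrak p}
\newcommand{\hq}{\mathfrak q}
\newcommand{\hr}{\mathfrak r}
\newcommand{\hs}{\mathfrak s}
\newcommand{\hw}{\mathfrak w}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
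\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\treg}{\Theta_{\mathsf{reg}}}
\newcommand{\TIS}{T_{\mathrm{IS}}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Col}{Col}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2}\par\nobreak\smallskip\noindent}

\title{A direct construction of dense ideals\\ over minimal Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohammadpour and Sargsyan proved that a minimal Nairian model has a forcing extension satisfying $\ZFC+\GCH$ in which $\Pc(\kappa^\omega)$ carries a normal, fine, $\kappa$-dense ideal for every uncountable regular $\kappa$. We give a shorter proof from the same results of Blue, Larson, and Sargsyan. The ideals are built in the final extension from one descending sequence of functions, with no ultrapower of the Nairian model and no lifting of embeddings. The uniformization principle behind the construction is reduced to a basis lemma for countable sequences of ordinals.
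\end{abstract}

\section{Introduction}

Blue, Larson, and Sargsyan \cite{NM,NM2} introduced Nairian models as models of determinacy over which strong combinatorial principles can be forced at all cardinals at once. Let $\treg$ be $\ZF+\AD_\R+{}$``$\Theta$ is regular'', and let the parent model $V$ satisfy $\treg+V=L(\Pw(\R))$. Given $\xi\le\Theta$, put
\[
I_\xi=\bigcup_{\beta<\xi}\beta^\omega,\qquad N_\xi=\HOD_{I_\xi}\cap V_\xi .
\]
If $N=N_\xi$ satisfies $\ZF$, it is a \emph{Nairian model}. It is \emph{minimal} if, in addition,
\begin{enumerate}
\item $\Theta^N$ is on the Solovay sequence of $V$;
\item in $\HOD$, $\xi$ is a limit of Woodin cardinals and of cardinals that are strong up to the next member of that sequence; and
\item no $N_\gamma$ with $\Theta^N<\gamma<\xi$ is a Nairian model.
\end{enumerate}

Woodin forced $\mathrm{CH}$ and an $\omega_1$-dense ideal on $\omega_1$ over $V$ itself; see \cite[Section~2.3]{ASTWZ} and \cite{Wilson}. Eskew \cite{Eskew} obtained dense ideals at all sufficiently large regular cardinals from a super-almost-huge cardinal. Mohammadpour and Sargsyan \cite{MS} showed that the following global form of Woodin's conclusion can be forced over a minimal Nairian model.

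\begin{definition}
$\TIS$ is $\ZFC$ plus the statement that for each regular $\kappa\ge\omega_1$ there is a precipitous, fine, normal, uniform, $|\kappa^\omega|$-dense ideal $\mathcal I$ on $\Pc(\kappa^\omega)$ such that $\mathcal I^+$ witnesses that $\omega_1$ is \emph{generically $\kappa$-supercompact}. The last clause means that forcing with $\mathcal I^+$ adds an elementary embedding $j$ of the universe into a transitive class $M$ such that $\crit(j)=\omega_1$, $j[\kappa]\in M$, and $M^\omega\subseteq M$ in the extension.
\end{definition}

Below, $\mathrm{HPC}$ is Steel's Hod Pair Capturing \cite{Steel}.

\begin{maintheorem}[Mohammadpour, Sargsyan \cite{MS}]
Assume $\treg+\mathrm{HPC}+V=L(\Pw(\R))$. Every minimal Nairian model has a class forcing extension that satisfies $\TIS+\GCH$.
\end{maintheorem}

As in \cite{MS}, we derive the ideals from a uniformization principle, and we derive that principle from the analysis of hod pairs in \cite{NM2}. We shorten both derivations.

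For the first, \cite[Sections~3--5]{MS} form a generic ultrapower of $N$ and show that it is well-founded, elementary and countably closed. They compute the image of $\omega_1$, lift the embedding, obtain an ideal in an intermediate model, and keep it precipitous by ordinal covering. Theorem~\ref{thm:ideal} replaces all of this. In the final model we build a descending $\kappa^+$-sequence of functions whose values are forcing conditions. It yields a name, in a poset of size $\kappa$, for a normal ultrafilter. The associated ideal is dense, and its other properties then follow from standard $\ZFC$ facts. Our sequence plays the part of the generic filter on the image forcing in Woodin's argument, and the use of category goes back to Kechris and Woodin \cite{KW}.

For the second, \cite[Section~6]{MS} treat enumerations of elementary substructures of levels of $N$. They embed these substructures into local Nairian models and then translate the result to two other spaces. We use only sequences of ordinals, and we show that a witness exists in $\HOD$ relative to the input and one fixed parameter (Theorem~\ref{thm:unif}). The idea of obtaining uniformization by making canonical choices in the construction of \cite{NM2} is due to \cite{MS}. The uniqueness theorem of Goldberg and Sargsyan \cite{GS} is no longer needed.

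We quote two substantial theorems of \cite{NM2}: one on forcing Choice (Theorem~\ref{thm:choice}) and one on local Nairian models (Theorem~\ref{thm:local}). The proof in \cite{MS} rests on the same two, and we do not simplify them. Our formulations follow the account of them in \cite{MS}, as does our numbering, which refers to the revised version of \cite{NM2}. No result proved in \cite{MS} is assumed.

\section{Basics}

\subsection{Measures and ideals}

A \emph{supercompactness measure} on $\Pc(X)$ is a fine, countably complete ultrafilter closed under diagonal intersections. For such a measure, if almost every $\sigma$ has a tuple $q\in\sigma^{<\omega}$ with some property, then one $q$ works for almost every $\sigma$. Indeed, we can fix the length by completeness and the coordinates one at a time by normality.

Under $\AD_\R$, the sets containing all $\sigma$ closed under some function $\R^{<\omega}\to\R$ form a supercompactness measure on $\Pc(\R)$ \cite{Solovay}. A surjection $\rho:\R\to X$ pushes it forward, by $\sigma\mapsto\rho[\sigma]$, to a supercompactness measure $\mu_X$ on $\Pc(X)$. This does not depend on $\rho$. For if $\rho'$ is another surjection, uniformization for sets of reals gives $h,h'$ with $\rho=\rho'\circ h$ and $\rho'=\rho\circ h'$, and then $\rho[\sigma]=\rho'[\sigma]$ whenever $\sigma$ is closed under $h$ and $h'$. Thus $\mu_X$ is definable from $X$, and every surjection $X\to X'$ pushes $\mu_X$ forward to $\mu_{X'}$.

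An ideal $\mathcal I$ is \emph{$\kappa$-dense} if $\mathcal I^+$, ordered by inclusion modulo $\mathcal I$, has a dense subset of size at most $\kappa$. An ideal on a set of size $\kappa$ is \emph{uniform} if it contains all subsets of size less than $\kappa$.

\begin{lemma}[$\ZFC$]\label{lem:standard}
Let $|X|=\kappa=\kappa^\omega$, and let $\mathcal I$ be a proper, normal, fine, $\kappa$-dense ideal on $\Pc(X)$. Then $\mathcal I$ is uniform and precipitous, and $\mathcal I^+$ witnesses that $\omega_1$ is generically $\kappa$-supercompact.
\end{lemma}

\begin{proof}
Fewer than $\kappa$ countable sets cannot cover $X$, so uniformity follows from fineness. The ideal is $\kappa^+$-saturated. A normal, fine, $|X|^+$-saturated ideal on a subset of $\Pw(X)$ is precipitous, and its generic ultrapower $j:V\to M$ satisfies $[\mathrm{id}]=j[X]$ and $M^{|X|}\subseteq M$ in the extension; see \cite{Foreman} or \cite[Section~1.2]{Eskew}. In particular $j[\kappa]\in M$. Since $[\mathrm{id}]$ is countable in $M$, so is $\kappa$, and hence $\crit(j)=\omega_1$.
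\end{proof}

\subsection{Minimal Nairian models}

Except in Section~\ref{sec:ideal}, $V$ and $N=N_\xi$ are as in the Main Theorem. Let $\cH$ be $\HOD^V$ below $\Theta$, represented as a hod premouse. Write $N|\eta$ for $L_\eta(\cH,I_\eta)$, with a predicate for $\cH$. Let $\langle\kappa_\alpha:\alpha<\xi\rangle$ list the ${<}\xi$-strong cardinals of $\cH$ and their limits. Put $\kappa_{-1}=\omega$ and $X_\alpha=\kappa_\alpha^\omega$.

\begin{theorem}[Blue, Larson, Sargsyan {\cite{NM}, \cite[Definition~1.1, Theorem~1.3]{NM2}}]\label{thm:basic}
Let $-1\le\alpha<\xi$.
\begin{enumerate}
\item $N=N|\xi$, and $N\models\ZF+\DC+\AD_\R$.
\item In $N$, $\kappa_{\alpha+1}$ is the least nonzero ordinal that is not a surjective image of $X_\alpha$.
\item $\Pw(X_\alpha)\cap N\subseteq N|\kappa_{\alpha+1}$.
\item No inaccessible cardinal of $\cH$ below $\xi$ is a limit of ${<}\xi$-strong cardinals of $\cH$.
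\end{enumerate}
\end{theorem}

Clause (4) is the form that minimality takes in \cite{NM2}. We note two consequences of the definitions.

First, a subset of a member of $N$ belongs to $N$ if it is ordinal definable in $V$ from members of $N$. So $\mu_{X_\alpha}\cap N$ is a supercompactness measure in $N$, and we keep the name $\mu_{X_\alpha}$ for it.

Second, each member of $N|\kappa_{\alpha+1}$ is definable over that level, and over any later one, from an $\omega$-sequence of ordinals below $\kappa_{\alpha+1}$. If it is nonempty, then in $N$ it is an image of $\beta^\omega$ for some $\beta<\kappa_{\alpha+1}$. By (2) it is therefore an image of $X_\alpha$.

\subsection{Forcing Choice}

In \cite{NM2}, $N$ is stratified by levels $N|\eta_\gamma$, $\gamma<\xi$, where $\gamma\mapsto\eta_\gamma$ is increasing and continuous. Here $\eta_0=\kappa_0$, each $\eta_\gamma$ with $\gamma$ zero or a successor has the form $\kappa_{\alpha+1}$, and $\eta_\gamma=\kappa_\gamma$ for limit $\gamma$. In the last case $\eta_\gamma$ is singular, by Theorem~\ref{thm:basic}(4).

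The class forcing is the one used in \cite{MS}. It begins with $\Col(\omega_1,\R)$ and continues with full support. At each nonlimit $\gamma$ it forces with $\Col(\eta_\gamma,N|\eta_\gamma)$. When $\gamma=\beta+1$ for a limit $\beta$, this is preceded by $\Col(\eta_\beta^+,\Pw(N|\eta_\beta)^N)$. The first forcing adds no reals and turns $N|\kappa_0$ into the $H(\omega_2)$ of a model of $\mathrm{CH}$. That structure satisfies Choice and contains $B^\beta$ whenever it contains $B$ and $\beta<\omega_1$, which is what \cite{NM2} requires of the initial step.

\begin{theorem}[Blue, Larson, Sargsyan {\cite[Theorem~8.7, Claims~8.8--8.13]{NM2}}]\label{thm:choice}
Let $W$ be a generic extension of $N$ by this forcing. Then $W\models\ZFC$, and the following hold.
\begin{enumerate}
\item In $W$, $\eta_0=\omega_2=2^{\omega_1}$, and each $\eta_\gamma$ is a cardinal with $2^{\eta_\gamma}=\eta_\gamma^+$. For nonlimit $\gamma$ we have $\eta_{\gamma+1}=\eta_\gamma^+$. For limit $\gamma$ we have $\eta_{\gamma+1}=\eta_\gamma^{++}=2^{\eta_\gamma^+}$.
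\item Let $\gamma$ be nonlimit and let $\eta_\gamma=\kappa^+$ in $W$. Let $\A$ be the part of the iteration preceding $\Col(\eta_\gamma,N|\eta_\gamma)$, and let $G$ be its generic filter. Then $\A\in N|\eta_\gamma$ and $\A$ is countably closed. The structure $(N|\eta_\gamma)[G]$ satisfies Choice and has largest cardinal $\kappa$. The rest of the iteration adds no subsets of $\kappa$ to $N[G]$.
\end{enumerate}
\end{theorem}

\subsection{Hod pairs}

This subsection is used only in Section~\ref{sec:unif}. We follow the conventions of \cite[Section~8]{NM}, including Jensen indexing. A hod pair $\hq$ consists of a countable premouse $\M^\hq$ and an iteration strategy. By an \emph{iterate} we mean a countable iterate with no drop on the main branch. The iteration maps are written $\pi_{\hq,\hr}$, and $\pi_{\hq,\infty}$ is the map into the direct limit $\M_\infty(\hq)$ of all iterates. We say that $\hq$ \emph{catches} $\beta$ if $\beta\in\ran\pi_{\hq,\infty}$, and then $\beta_\hq$ is its preimage.

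\begin{fact}[\cite{Steel,SS,Schlutzenberg}]\label{fact:hod}
An iterate of $\hq$, possibly obtained as the direct limit of a countable stack, is reached by a single normal tree with the same iteration map. Two iterates of $\hq$ can be compared by removing least extender disagreements, and the result is a common iterate. All iteration maps commute.
\end{fact}

The next statement is \cite[Notation~12.3, Theorems~11.3, 12.6 and~13.7, and the proof of Claim~13.8]{NM2}.

\begin{theorem}[Blue, Larson, Sargsyan]\label{thm:local}
Let $0\le\alpha<\xi$ and $\zeta^0=\kappa_{\alpha+2}$. There are ordinals $\zeta^0<\delta<\zeta^1<\zeta^2<\xi$, with $\delta$ Woodin, $\zeta^1$ ${<}\xi$-strong and $\zeta^2$ inaccessible in $\cH$, and there is a hod pair $\hp$ that catches them, with $\cH|\zeta^2$ an initial segment of $\M_\infty(\hp)$, such that the following hold. For an iterate $\hw$ of $\hp$, put
\[
Y_\hw=\pi_{\hw,\infty}[\M^\hw|\zeta^2_\hw].
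\]
\begin{enumerate}
\item The pair $\hw|\zeta^2_\hw$, including its strategy, is ordinal definable from $Y_\hw$.
\item Let $\hr$ be an iterate of $\hw|\zeta^2_\hw$ by a tree $\mathcal T$ based on the interval $(\zeta^0_\hw,\delta_\hw)$. Let $g\in V$ be $\M^\hr$-generic for $\Col(\omega,{<}\zeta^1_\hr)$. In $\M^\hr[g]$, let $d:\M^\hr\to\M_\infty$ be the map into the direct limit of the iterates of $\hr$ by trees of length less than $\zeta^1_\hr$ based on $\M^\hr|\zeta^1_\hr$. Put $\gamma=d(\zeta^0_\hw)$, and let $N^\ell$ be $L_\gamma(\M_\infty,I_\gamma)$ as computed in $\M^\hr[g]$. Then there is an elementary embedding
\[
j:N^\ell\longrightarrow N|\zeta^0
\]
such that $j\circ d$ agrees with $\pi_{\hw,\infty}$ on $\zeta^0_\hw$, and $j\rest\gamma$ is ordinal definable from $Y_\hw$, $\mathcal T$ and $g$.
\end{enumerate}
\end{theorem}

\section{Dense ideals from uniformization}\label{sec:ideal}

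In this section $N$ is any transitive model of $\ZF+\DC+\AD$. We fix an infinite set $X\in N$ that maps onto $X^\omega$ in $N$. We also fix, in $N$, a supercompactness measure $\mu$ on $Z=\Pc(X)$.

\begin{definition}
The measure $\mu$ is \emph{uniformizing} if for each $R\subseteq X^\omega\times X$ there are $u:X^\omega\to X$ and $C\in\mu$ such that $(f,u(f))\in R$ whenever $f\in\dom R$ and $\ran f\in C$.
\end{definition}

\subsection{Weak comeagerness}

Work in $N$. A set $E\subseteq X^\omega$ is \emph{weakly comeager below} $p\in X^{<\omega}$ if, for $\mu$-almost every $\sigma$, it is comeager in $\{f\in\sigma^\omega:p\subseteq f\}$. These sets form a proper filter, which grows when $p$ is extended. The filter contains $\{f:p\subseteq f\}$. It also contains $\{f:\ran f\in C\}$ for each $C\in\mu$, because the surjections are comeager in $\sigma^\omega$.

If $g\subseteq X^{<\omega}$ is $N$-generic, let $\U_g$ consist of the sets in $N$ that are weakly comeager below some $p\in g$. We write $\forall^*f\,\varphi(f)$ for $\{f:N\models\varphi(f)\}\in\U_g$. Thus $\forall^*f\,(x\in\ran f)$ for each $x\in X$.

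\begin{lemma}\label{lem:U}
$\U_g$ is an ultrafilter on $\Pw(X^\omega)^N$. It is normal in the following sense: if $\langle E_{\vec x}:\vec x\in X^n\rangle\in N$ and $\forall^*f\,\exists\vec x\in(\ran f)^n\,(f\in E_{\vec x})$, then some $E_{\vec x}$ is in $\U_g$.
\end{lemma}

\begin{proof}
Let $p\in g$ witness the hypothesis, and let $p'\supseteq p$. For almost every $\sigma$, the countably many sets $E_{\vec x}$ with $\vec x\in\sigma^n$ cover a comeager part of the neighborhood of $p'$ in $\sigma^\omega$. By the Baire property, one of them is comeager in the neighborhood of some $q\supseteq p'$ with $q\in\sigma^{<\omega}$. One pair $(\vec x,q)$ works for almost every $\sigma$. So the conditions below which some $E_{\vec x}$ is weakly comeager are dense below $p$, and $g$ contains one. The same argument, applied to a set and its complement, shows that $\U_g$ is an ultrafilter.
\end{proof}

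\subsection{The construction}

\begin{theorem}\label{thm:ideal}
Suppose that in $N$, $\mu$ is uniformizing and $\A$ is a countably closed poset that is a surjective image of $X$. Let $G\subseteq\A$ be $N$-generic. Let $W\supseteq N[G]$ be a transitive model of $\ZFC$ with $\Pw(X)^W\subseteq N[G]$, in which $|X|=\kappa$ and $2^\kappa=\kappa^+$. Then in $W$ there is a proper, normal, fine, $\kappa$-dense ideal on $\Pc(X)$.
\end{theorem}

\begin{proof}
In $N$, every finite product of the sets $\omega$, $X$, $X^\omega$ and $Z$ is an image of $X$. So every subset of such a product in $W$ lies in $N[G]$. Since $\A$ adds no $\omega$-sequences, $X^\omega$ and $Z$ are the same in $N$ and $W$. Pulling back the order, we may assume that $\A$ is a preorder on $X$ with a largest element $1$.

\step{1}{The poset $\Q$.}
In $N$, assign a condition $a_p$ to each $p\in X^{<\omega}$ as follows. Put $a_\emptyset=1$. Put $a_{p^\frown x}=x$ if $x\le a_p$, and $a_{p^\frown x}=a_p$ otherwise. For $f\in X^\omega$ let
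\[
G_f=\{a\in X:a_{f\rest n}\le a\text{ for some }n\}.
\]
In $W$, let $\Q=\{p\in X^{<\omega}:a_p\in G\}$, ordered by extension. It has size at most $\kappa$.

Let $g\subseteq\Q$ be $W$-generic. Then $g$ is $N$-generic for $X^{<\omega}$. Indeed, let $D\in N$ be dense and $p\in\Q$. The set $\{a_q:p\subseteq q\in D\}$ is dense below $a_p$, since for $b\le a_p$ we can extend $p^\frown b$ into $D$. It therefore meets $G$, and so $D\cap\Q$ is dense in $\Q$.

Thus $\U_g$ is defined. For every $a\in X$ we have
\begin{equation}\label{eq:G}
a\in G\iff\forall^*f\,(a\in G_f).
\end{equation}
To see this, use genericity to find $p\in g$ such that $a_p\le a$ or $a_p$ is incompatible with $a$. In the first case $a\in G$, and $a\in G_f$ for all $f\supseteq p$. In the second case $a\notin G$, and $a\notin G_f$ for all $f\supseteq p$.

\step{2}{Lower bounds.}
Let $\mathcal F$ be the set of functions $X^\omega\to X$ in $N$. In $W$, preorder $\mathcal F$ by
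\[
u\le^*v\iff\Q\text{ forces }\forall^*f\,(u(f)\le v(f)).
\]
We claim that in $W$ every $\le^*$-chain $\{v_x:x\in X\}$ has a lower bound.

The sequence $\langle v_x:x\in X\rangle$ is coded by a subset of $X\times X^\omega\times X$, so it has an $\A$-name $\dot v\in N$. Work in $N$. Let $P$ be the set of pairs $(a,x)$ such that $a$ forces $\dot v(x)$ to equal a particular member of $\mathcal F$, and call that member $v_{a,x}$. For $f\in X^\omega$ define the countable set
\[
T_f=\{v_{a,x}(f):(a,x)\in P\cap(\ran f)^2\text{ and }a\in G_f\}.
\]
Let $u\in\mathcal F$ uniformize the relation ``$b$ is a lower bound of $T_f$''.

Now let $g\subseteq\Q$ be any $W$-generic filter. We show that $\forall^*f$ ($T_f$ is a chain). If not, Lemma~\ref{lem:U} gives fixed pairs $(a,x),(b,y)\in P$ such that
\[
\forall^*f\,\bigl(a,b\in G_f,\text{ and }v_{a,x}(f)\text{ and }v_{b,y}(f)\text{ are incomparable}\bigr).
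\]
By \eqref{eq:G} we have $a,b\in G$, so $v_{a,x}=v_x$ and $v_{b,y}=v_y$. But these two functions are $\le^*$-comparable, a contradiction.

A countable chain in $\A$ has a lower bound, so $\forall^*f$ ($u(f)$ is a lower bound of $T_f$). Given $x$, choose $a\in G$ with $(a,x)\in P$. By \eqref{eq:G}, $\forall^*f\,(v_x(f)\in T_f)$. Hence $\forall^*f\,(u(f)\le v_x(f))$. As $g$ was arbitrary, $u\le^*v_x$.

\step{3}{The descending sequence.}
We use only canonical $\A$-names, so that a name for a subset of $Z\times X$ is coded by a subset of $X\times Z\times X$. In $W$, list all such names from $N$ as $\langle\dot B_\beta:\beta<\kappa^+\rangle$. Still in $W$, choose a $\le^*$-descending sequence $\langle u_\beta:\beta<\kappa^+\rangle$ in $\mathcal F$ such that $\Q$ forces the following.
\begin{enumerate}
\item[(a)] $\forall^*f$ ($u_0(f)$ is a lower bound of $G_f$).
\item[(b)] $\forall^*f$ ($u_{\beta+1}(f)$ decides ``$(\ran f,x)\in\dot B_\beta$'' for every $x\in\ran f$).
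\end{enumerate}
For each single $f$, countable closure and $\DC$ give a condition as in (a), and a condition below $u_\beta(f)$ as in (b). So $u_0$ and $u_{\beta+1}$ exist because $\mu$ is uniformizing. At limit stages we use Step~2.

\step{4}{A normal ultrafilter.}
Let $g\subseteq\Q$ be $W$-generic. Every $S\in\Pw(Z)^W$ has the form $\dot S^G$ with $\dot S\in N$. Declare
\[
S\in\cV\iff\exists\beta<\kappa^+\ \forall^*f\,\bigl(u_\beta(f)\Vdash_\A\ran f\in\dot S\bigr).
\]
If $\dot S^G\subseteq\dot T^G$, then some $a\in G$ forces $\dot S\subseteq\dot T$, and $\forall^*f\,(u_\beta(f)\le a)$ by (a) and \eqref{eq:G}. So the definition does not depend on the name, and $\cV$ is closed upwards. Since the sequence descends, $\cV$ is a proper filter. It is fine because $\forall^*f\,(x\in\ran f)$ for each $x$.

Let $\langle S_x:x\in X\rangle\in W$ be a sequence of subsets of $Z$. Choose $\beta$ with $\dot B_\beta^G=\{(\sigma,x):\sigma\in S_x\}$, and let
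\[
E_x=\{f:u_{\beta+1}(f)\Vdash_\A(\ran f,x)\in\dot B_\beta\}.
\]
The sequence $\langle E_x:x\in X\rangle$ is in $N$. If $E_x\in\U_g$, then $S_x\in\cV$. If $E_x\notin\U_g$, then $Z\setminus S_x\in\cV$ by (b). So $\cV$ is an ultrafilter on $\Pw(Z)^W$.

Suppose that every $S_x$ is in $\cV$. Then every $E_x$ is in $\U_g$, and Lemma~\ref{lem:U} gives $\forall^*f\,\forall x\in\ran f\,(f\in E_x)$. This says that the diagonal intersection $\triangle_xS_x$ is in $\cV$. Thus $\cV$ is normal for sequences in $W$.

\step{5}{The ideal.}
In $W$, put $\mathcal I=\{S\subseteq Z:\ \Vdash_\Q S\notin\dot\cV\}$. By Step~4 this is a proper, normal, fine ideal.

List $\Q$ as $\{q_x:x\in X\}$. For $p\in\Q$ and $x\in X$, choose $S_{p,x}$ such that $p\Vdash S_{p,x}\in\dot\cV$ and $q_x\Vdash S_{p,x}\notin\dot\cV$, if there is such a set. Otherwise let $S_{p,x}=Z$. Put $D_p=\triangle_xS_{p,x}$. By normality $p\Vdash D_p\in\dot\cV$, so $D_p\in\mathcal I^+$.

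We check that $\{D_p:p\in\Q\}$ is dense. Let $S\in\mathcal I^+$, and take $p$ forcing $S\in\dot\cV$. Suppose that $D_p\setminus S\notin\mathcal I$, so that some $q_x$ forces $D_p\setminus S\in\dot\cV$. Then $S$ shows that the first case applies to $(p,x)$, so $q_x\Vdash S_{p,x}\notin\dot\cV$. But $S_{p,x}\supseteq\{\sigma\in D_p:x\in\sigma\}$, and $q_x$ forces the latter set into $\dot\cV$. This contradiction shows that $D_p\setminus S\in\mathcal I$.
\end{proof}

\section{Forcing over minimal Nairian models}

We return to the minimal Nairian model $N$.

\begin{theorem}\label{thm:forcing}
Suppose that $\mu_{X_\alpha}$ is uniformizing in $N$ whenever $-1\le\alpha<\xi$. Then the model $W$ of Theorem~\ref{thm:choice} satisfies $\TIS+\GCH$.
\end{theorem}

\begin{proof}
The first forcing enumerates $\R$ in type $\omega_1$, and no reals are added, so $\mathrm{CH}$ holds in $W$. By Theorem~\ref{thm:choice}(1), the uncountable cardinals of $W$ are $\omega_1$, the $\eta_\gamma$, and the $\eta_\gamma^+$ for limit $\gamma$. The same clause gives $\GCH$ at each of them.

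Let $\kappa\ge\omega_1$ be regular in $W$. Since $\eta_\gamma$ is singular for limit $\gamma$, we have $\kappa^+=\eta_\gamma$ for some nonlimit $\gamma$. Write $\eta_\gamma=\kappa_{\alpha+1}$ and $X=X_\alpha$, and let $\A$ and $G$ be as in Theorem~\ref{thm:choice}(2).

In $N$, both $\A$ and $\kappa$ are images of $X$, since they belong to $N|\kappa_{\alpha+1}$. The set $X$ belongs to that level too, so $|X|\le\kappa$ in $N[G]$. Hence $|X|=\kappa$ in $N[G]$ and in $W$, and $\Pw(X)^W\subseteq N[G]$. Theorem~\ref{thm:ideal} now gives a normal, fine, $\kappa$-dense ideal on $\Pc(X)$ in $W$. By $\GCH$ there is a bijection between $X$ and $\kappa^\omega$, along which we transfer the ideal. Lemma~\ref{lem:standard} supplies its remaining properties.
\end{proof}

\section{Uniformization in minimal Nairian models}\label{sec:unif}

We work in $V$. Fix $0\le\alpha<\xi$, put $\lambda=\kappa_\alpha$, and take $\zeta^0,\delta,\zeta^1,\zeta^2$ and $\hp$ from Theorem~\ref{thm:local}. Passing to an iterate, we may assume that $\hp$ catches $\lambda$ and $\kappa_{\alpha+1}$.

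\subsection{Hulls of countable sets}

For an iterate $\hq$ of $\hp$ and a set $x\subseteq\lambda$, let
\[
Y_\hq[x]=\{h(a):h\in Y_\hq\text{ is a function and }a\in[x]^{<\omega}\cap\dom h\}.
\]
This is a variant of \cite[Definition~12.5]{NM2}. The next lemma is used without proof in \cite[Section~6.2]{MS}. We include a proof, which is a standard hull property argument.

\begin{lemma}\label{lem:hull}
Let $\hq$ be an iterate of $\hp$. For $\mu_\lambda$-almost every $x$, there is an iterate $\hw$ of $\hq$ with $Y_\hq[x]=Y_\hw$.
\end{lemma}

\begin{proof}
The pairs $(\hs,\beta)$, where $\hs$ is an iterate of $\hq$ and $\beta<\lambda_\hs$, form an image of $\R$. They map onto $\lambda$ by $(\hs,\beta)\mapsto\pi_{\hs,\infty}(\beta)$. For almost every countable set of such pairs, the iterates that occur form a directed system, and each occurs with all its $\beta$. Taking the direct limit, we see that almost every $x$ equals $\pi_{\hr,\infty}[\lambda_\hr]$ for some iterate $\hr$ of $\hq$. Fix such $x$ and $\hr$.

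Consider the main branch of the normal tree from $\hq$ to $\hr$. Let $\hw$ be the first model on it such that the remaining branch embedding $k:\M^\hw\to\M^\hr$ is the identity on $\lambda_\hw+1$. Put $\bar\lambda=\lambda_\hw=\lambda_\hr$. For an extender $F$ on the branch from $\hq$ to $\hw$, let $\im(F)$ be the image of $\crit(F)$ under $F$. The generators of $F$ lie below $\im(F)$, and later extenders on the branch have critical point at least $\im(F)$. By the choice of $\hw$, $\crit(F)$ is at most the current image of $\lambda_\hq$, so $\im(F)\le\bar\lambda$.

Thus every member of $\M^\hw|\zeta^2_\hw$ has the form $\pi_{\hq,\hw}(h)(a)$ with $a\in[\bar\lambda]^{<\omega}$. As $\zeta^2$ is inaccessible, we can take $h\in\M^\hq|\zeta^2_\hq$. So $Y_\hw=Y_\hq[\pi_{\hw,\infty}[\bar\lambda]]$. It remains to show that $\pi_{\hw,\infty}$ and $\pi_{\hr,\infty}$ agree on $\bar\lambda$.

We first claim that if $\nu<\bar\lambda$ is ${<}\bar\lambda$-strong in $\M^\hw$, then
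\begin{equation}\label{eq:hull}
\text{every $B\subseteq\nu$ in $\M^\hw$ has the form $\pi_{\hq,\hw}(h)(a)$ with $a\in[\nu]^{<\omega}$.}
\end{equation}
Since $\lambda$ is ${<}\xi$-strong or a limit of such cardinals, every ${<}\lambda$-strong cardinal of $\cH$ below $\lambda$ is ${<}\xi$-strong. So by Theorem~\ref{thm:basic}(4), no inaccessible cardinal ${\le}\lambda$ of $\cH$ is a limit of ${<}\lambda$-strong cardinals. The corresponding statement holds in each model on the branch.

Suppose that a branch extender $F$ had $\crit(F)\le\nu<\im(F)$. The later maps fix $\nu$, so in the ultrapower by $F$, $\nu$ is strong up to the image of $\lambda$. By elementarity, $\crit(F)$ would be a limit of such cardinals in the model to which $F$ is applied, and we have just excluded this. So each branch extender with $\crit(F)\le\nu$ has $\im(F)\le\nu$. The model reached after these extenders is therefore generated by the image of $\M^\hq$ and ordinals below $\nu$. It has the same subsets of $\nu$ as $\M^\hw$, and the rest of the branch fixes them. This proves \eqref{eq:hull}.

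Now compare $\hw$ and $\hr$ as in Fact~\ref{fact:hod}, obtaining $i:\M^\hw\to\M^\hs$ and $i':\M^\hr\to\M^\hs$. It suffices to show that both maps are the identity on $\bar\lambda$. Otherwise let $\nu<\bar\lambda$ be the least ordinal moved by either. The two models agree past $\bar\lambda$, so $\nu$ is the critical point of an extender indexed above $\bar\lambda$. By the initial segment condition, $\nu$ is ${<}\bar\lambda$-strong in $\M^\hw$. For $B$, $h$ and $a$ as in \eqref{eq:hull} we have $B=k(B)=\pi_{\hq,\hr}(h)(a)$, and hence
\[
i(B)=\pi_{\hq,\hs}(h)(a)=i'(B).
\]
Taking $B=\nu$ shows that both maps move $\nu$. The equation then shows that the first extenders on the two main branches are compatible, which cannot happen in a comparison.
\end{proof}

\subsection{A basis lemma}

\begin{lemma}\label{lem:basis}
Let $\hw$ be an iterate of $\hp$, and let $K=\HOD_v$ for some countable sequence of ordinals $v$. Suppose that $K$ contains a surjection $\omega\to Y_\hw$ and a sequence $w:\omega\to Y_\hw\cap\kappa_{\alpha+1}$. If some $\omega$-sequence of ordinals $z$ satisfies $N|\zeta^0\models\varphi(w,z)$, then some such $z$ belongs to $K$.
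\end{lemma}

\begin{proof}
The model $K$ satisfies $\ZFC$. It contains every set of ordinals that is ordinal definable in $V$ from members of $K$. The premouse $\M^\hw|\zeta^2_\hw$ is the transitive collapse of $Y_\hw$, so it is countable in $K$, and $\bar w=\pi_{\hw,\infty}^{-1}\circ w$ is in $K$. By Theorem~\ref{thm:local}(1), the strategy of this premouse restricts to a strategy in $K$. Since $\omega_1^K$ is countable in $V$, $K$ regards it as an $(\omega_1+1)$-strategy.

In $K$, apply Woodin's genericity iteration \cite[Theorem~7.14]{Outline} to a real coding $\bar w$. This gives a countable tree $\mathcal T$ based on $(\zeta^0_\hw,\delta_\hw)$, with last pair $\hr$, such that the real is generic over $\M^\hr$ for the extender algebra at $\delta_\hr$. Since $\delta_\hr<\zeta^1_\hr$ and $\M^\hr$ is countable in $K$, there is an $\M^\hr$-generic $g\subseteq\Col(\omega,{<}\zeta^1_\hr)$ in $K$ with $\bar w\in\M^\hr[g]$.

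Let $d$, $\gamma$, $N^\ell$ and $j$ be as in Theorem~\ref{thm:local}(2). Then $j\rest\gamma\in K$. The sequence $w'=d\circ\bar w$ is in $\M^\hr[g]$ and is bounded by $d((\kappa_{\alpha+1})_\hw)<\gamma$, so $w'\in N^\ell$. Moreover $j(w')=j\circ w'=w$. By elementarity, some $\omega$-sequence of ordinals $z'\in N^\ell$ satisfies $N^\ell\models\varphi(w',z')$. Then $z=j(z')$ satisfies $N|\zeta^0\models\varphi(w,z)$. Finally $z=j\circ z'\in K$, because $z'\in\M^\hr[g]\subseteq K$.
\end{proof}

\subsection{The uniformization theorem}

\begin{theorem}\label{thm:unif}
For $-1\le\alpha<\xi$, the measure $\mu_{X_\alpha}$ is uniformizing in $N$.
\end{theorem}

\begin{proof}
For $\alpha=-1$ we have $X_\alpha=\R$, and the claim follows from $\AD_\R$ in $N$. So let $\alpha\ge0$, keep the notation above, and put $X=\lambda^\omega$. Identify $f\in X^\omega$ with the member $y_f$ of $X$ given by $y_f(\langle m,n\rangle)=f(m)(n)$.

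Let $R\subseteq X^\omega\times X$ be in $N$. By Theorem~\ref{thm:basic}(3), there are $s\in\kappa_{\alpha+1}^\omega$ and a formula $\varphi$ such that
\[
(f,z)\in R\iff N|\zeta^0\models\varphi(s,y_f,z).
\]
Choose an iterate $\hq$ of $\hp$ with $\ran s\subseteq Y_\hq$. Let $t\in(\zeta^2)^\omega$ list the positions of the members of $Y_\hq$ in the canonical wellorder of $\cH$. Put $K_f=\HOD_{s,t,y_f}$. Define $u(f)$ to be the least $z$ in the canonical wellorder of $K_f$ with $(f,z)\in R$, or the zero sequence if there is none. Let $C$ be the set of $\sigma\in\Pc(X)$ such that $(f,u(f))\in R$ for all $f\in\dom R$ with range $\sigma$. Both $u$ and $C$ are ordinal definable from $s$ and $t$, so they belong to $N$. We show that $C\in\mu_X$.

Put $x_\sigma=\bigcup_{y\in\sigma}\ran y$. Almost every $\sigma$ is closed under the shift, and then $x_\sigma=\{y(0):y\in\sigma\}$. So $\sigma\mapsto x_\sigma$ pushes $\mu_X$ forward to $\mu_\lambda$. By Lemma~\ref{lem:hull}, for almost every $\sigma$ there is an iterate $\hw$ of $\hq$ with $Y_\hq[x_\sigma]=Y_\hw$.

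Fix such a $\sigma$, and let $f\in\dom R$ have range $\sigma$. Then $y_f$ enumerates $x_\sigma$, so $K_f$ contains a surjection from $\omega$ onto $Y_\hw$. The ranges of $s$ and $y_f$ lie in $Y_\hw\cap\kappa_{\alpha+1}$. Lemma~\ref{lem:basis}, applied to the sequence $w$ that interleaves $s$ and $y_f$, gives $z\in K_f$ with $(f,z)\in R$. Hence $\sigma\in C$.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:unif} verifies the hypothesis of Theorem~\ref{thm:forcing}. So the class forcing extension $W$ of $N$ satisfies $\TIS+\GCH$.
\end{proof}

The description of the quotients in the abstract of \cite{MS} also follows. Each algebra $\Pw(\Pc(\kappa^\omega))/\mathcal I$ is complete \cite[Section~1.2]{Eskew}, has a dense subset of size $\kappa$, and makes $\kappa$ countable. It is therefore isomorphic to the regular open algebra of $\Col(\omega,\kappa)$ \cite[Lemma~26.7]{Jech}. A bijection between $\Pc(\kappa^\omega)$ and $\kappa$ turns $\mathcal I$ into a uniform, precipitous ideal on $\kappa$ with the same quotient.

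\end{document}
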